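# A short proof of Ossiander's branching representation for the Navier–Stokes equations in ℝ³

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ossiander proved that if the data of the Navier–Stokes equations are dominated by a pair of majorizing kernels, then there is a unique dominated weak solution, and it is a scaled expectation of a bounded random vector. We give a short, self-contained proof, with better constants. We write the Leray projection as an integral over an auxiliary heat time and let the branching process sample that time. The Oseen tensor then never has to be computed. A single branching rule suffices, and the random tree has at most eight vertices on average.

## 1. Introduction

Consider, on $\mathbb R^3\times(0,\infty)$ and with $\nu>0$,
$$
\partial_tu+\operatorname{div}(u\otimes u)=\nu\Delta u-\nabla p+g,\qquad \operatorname{div}u=0,\qquad u(\cdot,0)=u_0. \tag{NS}
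$$
The datum $u_0$ is divergence free and tempered, and $g$ is measurable. As in [O], a *weak solution* is a tempered, locally square integrable field that satisfies the equations in distributions for some tempered $p$. The initial condition means that $u(t)\to u_0$ in distributions as $t\downarrow0$, possibly outside a null set of times. Solutions that agree almost everywhere are identified, and $\infty\cdot0=0$.

Let $h:\mathbb R^3\to(0,\infty]$ be locally square integrable and let $\tilde h:\mathbb R^3\to[0,\infty]$ be measurable. Assume that for all $x$
$$
\int h^2(x-z)\,|z|^{-2}\,dz\le h(x),\qquad \int\tilde h(x-z)\,|z|^{-1}\,dz\le h(x). \tag{H}
$$

**Theorem.** *Let $\alpha,\beta\ge0$ and $0\le\rho\le\frac12$ satisfy $\alpha+\frac38\beta+\rho^2\le\rho$. Suppose that for all $x$ and all $t>0$*
$$
|e^{\nu t\Delta}u_0(x)|\le\alpha\,\pi\nu\,h(x),\qquad |g(x,t)|\le\beta\,(\pi\nu)^2\,\tilde h(x).
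$$
*Then there are probability measures $P_x$, $x\in\mathbb R^3$, on a common measurable space $\Omega$ of finite marked binary trees, and a measurable map $\Xi:(0,\infty)\times\Omega\to\mathbb R^3$, such that:*

1. *$|\Xi(t,\omega)|\le\rho\,\pi\nu$ for all $t$ and $\omega$;*
2. *$u(x,t)=h(x)\int_\Omega\Xi(t,\omega)\,dP_x(\omega)$ is a weak solution of (NS);*
3. *$u$ is the only weak solution in the class $|v|\le\pi\nu h$.*

**Ossiander's theorem** [O, Theorem 1.1] assumes (H) and the strict form of the data bounds with $\alpha=\beta=\frac1{11}$. It concludes that (2) holds, that almost surely $|\Xi(t)|<\frac2{11}\pi\nu$ for all $t$, and that $u$ is unique in the class $|v|<\frac2{11}\pi\nu h$. It follows from the Theorem with $\rho=\frac16$, because
$$
\tfrac1{11}+\tfrac38\cdot\tfrac1{11}+\tfrac1{36}=\tfrac18+\tfrac1{36}<\tfrac16<\tfrac2{11}.
$$

### Previous work

Branching representations for nonlinear parabolic equations are associated with McKean [M]. Le Jan and Sznitman [LS] introduced them for the Fourier transform of (NS), and Bhattacharya et al. [B] developed majorizing kernels in that setting. Dascaliuc, Pham and Thomann [DPT] simplified the Fourier construction and improved its constants by symmetrizing the product.

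In physical space, the only proof of the full statement that I know is Ossiander's. It computes the Oseen tensor and its gradient in closed form. It then splits them into five types of transition, built from two spatial and two waiting-time densities. It also uses the extinction theorem for Galton–Watson trees, a martingale argument for uniqueness, and a cited theorem from [L1] on the equivalence of weak and mild solutions.

For existence and uniqueness alone, the simplest known method is Picard iteration under a pointwise majorant. It goes back to Calderón (see [CP]), is developed by Lemarié-Rieusset [L2, L3], and is suggested in [O, §6]. It rests on pointwise estimates for the Oseen kernel and its gradient, the contraction principle, and again the equivalence theorem. The usual kernel estimates have unspecified constants, so reaching $\frac1{11}$ takes a further computation. A branching process must then be built separately.

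### What is new

The identity $(-\Delta)^{-1}e^{s\Delta}=\int_s^\infty e^{r\Delta}\,dr$ is a classical way to compute the Oseen tensor; see [FM] and [Br, §3]. The new step is to leave the $r$-integral unevaluated and to make $r$ part of the random mark of a vertex. This has three effects.

- The only kernels are derivatives of one Gaussian. All constants come from the first two moments of one Gamma distribution (Lemma 1).
- The resulting bound on the nonlinearity is $\frac7{16\pi}$, against $\frac{11}{8\pi}$ in [O]. This leaves enough room for a single branching rule, with branching probability at most $\frac7{16}$.
- Finiteness of the tree and uniqueness of the solution both follow from $2\cdot\frac7{16}<1$.

We use no Oseen kernel estimate, fixed point theorem, extinction theorem or martingale. The equivalence of weak and mild solutions is proved directly (Lemma 2), by the classical device of taking curls and applying Liouville's theorem; compare [KNSS].

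From [LS] and [O] we keep the ideas of dividing by $h$ and of bounding a recursion by induction on a finite tree. The spatial jump law is also that of [O]. No result of these papers is used. As by-products, the uniqueness class is larger by a factor $\frac{11}2$, and for $g=0$ the threshold $\frac1{11}$ becomes $\frac14$.

### Normalizations

We take $\nu=1$. For general $\nu$, apply that case to the data $u_0/\nu$ and $\nu^{-2}g(x,t/\nu)$, and replace the resulting $u$ and $\Xi$ by $\nu u(x,\nu t)$ and $\nu\,\Xi(\nu t,\omega)$.

We take all functions to be Borel. This can be arranged by setting $h=\tilde h=\infty$ and $g=0$ on null sets. It does not affect (2), since our $\Xi$ vanishes $P_x$-almost surely when $h(x)=\infty$.

Functions of $(x,t)$ are extended by zero to $t\le0$, and $C$ denotes a finite constant that may change from line to line. Applying (H) at one point where $h<\infty$ shows that $h^2(1+|x|)^{-2}$ and $\tilde h\,(1+|x|)^{-1}$ are integrable. Hence every function bounded by $C(h+h^2+\tilde h)$ is locally integrable and tempered.

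In particular, requiring $u_0$ to be tempered loses nothing. If $u_0$ is a function whose Gaussian averages obey the stated bound, then letting $t\downarrow0$ gives $|u_0|\le Ch$ almost everywhere.

## 2. A Gaussian computation

Let $G_r(z)=(4\pi r)^{-3/2}e^{-|z|^2/4r}$ be the heat kernel, and let $\nabla^2$ denote the Hessian. For $z\ne0$ and $r>0$, define a matrix and a symmetric bilinear map on $\mathbb R^3$ by
$$
A_r(z)=\nabla^2G_r(z)-\Delta G_r(z)\,I,\qquad
B_{z,r}(a,b)=-\tfrac12\big[(a\cdot\nabla)A_r(z)\,b+(b\cdot\nabla)A_r(z)\,a\big].
$$
Put
$$
q=\frac{|z|^2}{4r},\qquad k(z,r)=\frac{(2q+q^2)\,G_r(z)}{r\,|z|}.
$$

**Lemma 1.** *We have $|B_{z,r}(a,b)|\le k(z,r)\,|a|\,|b|$. Moreover, with $\|\cdot\|$ the operator norm,*
$$
\int_0^\infty r\,\|A_r(z)\|\,dr\le\frac3{8\pi|z|},\qquad \int_0^\infty r\,k(z,r)\,dr=\frac7{16\pi|z|^2}.
$$

*Proof.* Let $e=z/|z|$ and $\Pi=I-ee^T$. From $\nabla G_r=-zG_r/2r$ we get
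$$
A_r=\frac{G_r}r\Big(I-\frac{|z|^2I-zz^T}{4r}\Big)=\frac{G_r}r\,(I-q\Pi),
$$
so $r\|A_r\|\le(1+q)G_r$. Differentiating once more,
$$
\begin{aligned}
B_{z,r}(a,a)&=\frac{G_r}r\Big[\frac{z\cdot a}{2r}\,(a-q\Pi a)+\frac{(z\cdot a)\,a-|a|^2z}{4r}\Big]\\
&=\frac{q\,G_r}{r|z|}\Big[(3aa^T-|a|^2I)\,e-2q\,(e\cdot a)\,\Pi a\Big].
\end{aligned}
$$
The matrix $3aa^T-|a|^2I$ has norm $2|a|^2$, and $2|e\cdot a|\,|\Pi a|\le|a|^2$. Hence $|B_{z,r}(a,a)|\le k|a|^2$. For unit vectors $a,b$, polarization gives
$$
|B_{z,r}(a,b)|\le\tfrac k4\big(|a+b|^2+|a-b|^2\big)=k.
$$

Finally, the substitution $r\mapsto q$ turns $G_r(z)\,dr$ into $\frac1{4\pi|z|}\cdot\frac{e^{-q}}{\sqrt{\pi q}}\,dq$. The probability density $e^{-q}/\sqrt{\pi q}$ has mean $\frac12$ and second moment $\frac34$. So $1+q$ has mean $\frac32$ and $2q+q^2$ has mean $\frac74$, which gives the two integrals. ∎

## 3. The integral equation

Let $\Theta=\{\theta=(z,r,s):z\ne0,\ 0<s<r\}$, with Lebesgue measure $d\theta$. Integration in $s$ produces a factor $r$, so Lemma 1 and (H) give
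$$
\int_\Theta\|A_r(z)\|\,\tilde h(x-z)\,d\theta\le\frac3{8\pi}\,h(x),\qquad
\int_\Theta k(z,r)\,h^2(x-z)\,d\theta\le\frac7{16\pi}\,h(x). \tag{3.1}
$$
For a field $v$ with $|v|\le Ch$, define
$$
\begin{aligned}
L(x,t)&=e^{t\Delta}u_0(x)+\int_\Theta A_r(z)\,g(x-z,t-s)\,d\theta,\\
Q(v)(x,t)&=\int_\Theta B_{z,r}\big(v(x-z,t-s),\,v(x-z,t-s)\big)\,d\theta .
\end{aligned}
$$
By (3.1), the integrals converge absolutely where $h(x)<\infty$. On the remaining null set we put $L=Q(v)=0$. Then $|Q(v)|\le Ch$ and
$$
|L|\le\big(\alpha+\tfrac38\beta\big)\,\pi h. \tag{3.2}
$$

**Lemma 2.** *A field $v$ with $|v|\le Ch$ is a weak solution of (NS) if and only if $v=L+Q(v)$ almost everywhere.*

*Proof.* Fix $v$ and put $f=g-\operatorname{div}(v\otimes v)$. It suffices to show that $L+Q(v)$ is the unique solution with $|w|\le Ch$ of the linear problem
$$
\partial_tw-\Delta w+\nabla p=f,\qquad\operatorname{div}w=0,\qquad w(\cdot,0)=u_0. \tag{3.3}
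$$

*It is a solution.* Let $N(z)=1/(4\pi|z|)$. With convolutions taken in space, put
$$
W=L+Q(v)-e^{t\Delta}u_0,\qquad \phi=N*g-\sum_j\partial_jN*(v_jv),\qquad p=-\operatorname{div}\phi .
$$
By (H), $|\phi|\le Ch$, so $p$ is tempered. Only $s<t$ contributes to $W(t)$, so (3.1) and dominated convergence give $W(t)\to0$ in $L^1_{\rm loc}$ as $t\downarrow0$. It remains to check that
$$
\partial_tW-\Delta W=f-\nabla p,\qquad\operatorname{div}W=0. \tag{3.4}
$$

Suppose first that $g$ and $v$ are bounded and have bounded support. Then $\phi=(-\Delta)^{-1}f$, so $f-\nabla p$ is the Leray projection $\mathbb Pf$. The Fourier multiplier of $\mathbb P$ is $I-\xi\xi^T/|\xi|^2$. That of convolution with $A_r$ is $(|\xi|^2I-\xi\xi^T)e^{-r|\xi|^2}$, and its integral over $r>s$ is the multiplier of $e^{s\Delta}\mathbb P$. By the definition of $B$,
$$
W(t)=\int_0^t\!\int_s^\infty A_r*f(t-s)\,dr\,ds=\int_0^te^{s\Delta}\,\mathbb Pf(t-s)\,ds .
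$$
This is Duhamel's formula, so (3.4) holds.

In general, multiply $g$ and $v$ by the indicator of $\{|x|+t+|g|+|v|\le n\}$ and let $n\to\infty$. By (H), (3.1) and dominated convergence, the corresponding $W_n$ and $\phi_n$ tend to $W$ and $\phi$ almost everywhere, and are bounded by a fixed multiple of $h$. So they converge in $L^1_{\rm loc}$, as do the truncations of $g$ and $v\otimes v$. Thus (3.4) passes to the limit.

*It is the only one.* Let $d$ be the difference of two solutions of (3.3), with $|d|\le Ch$. The operator $\operatorname{curl}\operatorname{curl}$ kills gradients and sends $d$ to $-\Delta d$. Therefore
$$
(\partial_t-\Delta)\Delta d=0
$$
for $t>0$. This equation in fact holds on all of $\mathbb R^4$. To see this, multiply a test function $\varphi$ by $\eta(t/\varepsilon)$, where $\eta$ is smooth, $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. The extra term $\int\varepsilon^{-1}\eta'(t/\varepsilon)\langle d(t),\Delta\varphi(t)\rangle\,dt$ tends to $0$, because $d(t)\to0$ as $t\downarrow0$.

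The symbol $i\tau+|\xi|^2$ of the heat operator vanishes only at the origin. So the tempered distribution $\Delta d$ has Fourier transform supported at the origin, and is a polynomial. It vanishes for $t<0$, hence $\Delta d=0$. Thus $d(\cdot,t)$ is harmonic for almost every $t$. The mean value property, the Cauchy–Schwarz inequality and (H) now give, for almost every $(x,t)$,
$$
|d(x,t)|^2\le\frac C{R^3}\int_{|z|<R}h^2(x-z)\,dz\le\frac{C\,h(x)}R\longrightarrow0\qquad(R\to\infty).\qquad∎
$$

## 4. Proof of the Theorem

**The tree.** Define measures on $\Theta$ by
$$
\mu_x(d\theta)=\frac{\pi\,k(z,r)\,h^2(x-z)}{h(x)}\,d\theta ,
$$
with $\mu_x=0$ if $h(x)=\infty$. By (3.1), $\mu_x(\Theta)\le\frac7{16}$.

A particle at $x$ is childless with probability $1-\mu_x(\Theta)$. With probability $\mu_x(d\theta)$ it receives the mark $\theta=(z,r,s)$ and has two children at $x-z$. The children reproduce independently by the same rule. Generation $n$ has expected size at most $(7/8)^n$. So the family tree has expected size at most $8$, and is almost surely finite.

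Let $\Omega$ be the set of finite ordered binary trees with a position at the root and a mark at each internal vertex. It is a countable disjoint union of spaces $\mathbb R^3\times\Theta^m$, and we give it the Borel σ-field. Let $P_x$ be the law of the tree started at $x$. It depends measurably on $x$, because $\mu_x$ does.

**The functional.** Put $\ell=L/(\pi h)$. For a tree $\omega$ rooted at $x$, define $X(t,\omega)$ by recursion on the size of $\omega$. If the root is childless, let $X(t,\omega)=\ell(x,t)$. If it has mark $(z,r,s)$ and subtrees $\omega_0,\omega_1$, let
$$
X(t,\omega)=\ell(x,t)+\frac{B_{z,r}\big(X(t-s,\omega_0),\,X(t-s,\omega_1)\big)}{k(z,r)} .
$$
By induction, $X$ is jointly measurable, vanishes for $t\le0$, and satisfies $|X|\le\rho$. Indeed, by (3.2) and Lemma 1, the inductive step for the bound is
$$
|X|\le\alpha+\tfrac38\beta+\rho^2\le\rho .
$$
So $\Xi=\pi X$ satisfies (1).

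**Existence.** Let $\chi(x,t)=\int X(t,\omega)\,dP_x(\omega)$, so that $u=\pi h\chi$. Given the mark of the root, the two subtrees are independent with law $P_{x-z}$. Since $B$ is bilinear,
$$
\chi(x,t)=\ell(x,t)+\int_\Theta\frac{B_{z,r}\big(\chi(x-z,t-s),\,\chi(x-z,t-s)\big)}{k(z,r)}\,\mu_x(d\theta).
$$
Multiplying by $\pi h(x)$ gives $u=L+Q(u)$. By Lemma 2, $u$ is a weak solution, which is (2).

**Uniqueness.** Let $v$ be a weak solution with $|v|\le\pi h$, and let $\delta=\operatorname{ess\,sup}|u-v|/h<\infty$. By Lemma 2, $u-v=Q(u)-Q(v)$ almost everywhere. We have $B(u,u)-B(v,v)=B(u-v,u+v)$ and $|u+v|\le2\pi h$. So Lemma 1 and (3.1) give
$$
\delta\le\delta\cdot2\pi\cdot\frac7{16\pi}=\frac78\,\delta .
$$
Hence $\delta=0$, which is (3). ∎

## 5. Remarks

**The representation is explicit.** The measures $P_x$ depend only on $h$, and $\Xi$ is computed from the data by a finite recursion, without knowledge of $u$. Given that a particle at $x$ branches, its jump $z$ has density proportional to $h^2(x-z)|z|^{-2}$. Its waiting time is $s=U|z|^2/4q$, where $z,U,q$ are independent, $U$ is uniform on $(0,1)$, and $q$ has density proportional to $(2+q)\sqrt q\,e^{-q}$.

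**The force can be sampled too.** We placed the force in the deterministic term $\ell$, as [O, §5] does with the initial velocity. To use only point values of $g$, give each vertex, at position $x$, a conditionally independent second mark with law
$$
\frac{8\pi}3\,\frac{\|A_r(z)\|\,\tilde h(x-z)}{h(x)}\,d\theta .
$$
By (3.1) this has mass at most $1$, and with the remaining probability no mark is drawn. Replace the force part of $\ell(x,t)$ by
$$
\frac3{8\pi^2}\,\frac{A_r(z)\,g(x-z,t-s)}{\|A_r(z)\|\,\tilde h(x-z)},
$$
or by $0$ if there is no mark. This has the same mean and is bounded by $\frac38\beta$, so Section 4 applies unchanged.
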